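\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sgn}{sgn}

\title{A Simpler Approximation Algorithm for the\\ Geometric Transportation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ and $B$ be sets of red and blue points in $\reals^d$, with $n$ points in all and $d$ fixed. The red points hold integer supplies, which must be shipped to meet integer demands at the blue points while minimizing the total $L_p$ distance traveled. Agarwal, Fox, Panigrahi, Varadarajan, and Xiao showed that an expected approximation ratio of $O(\log^2(1/\eps))$ is achievable in $O(n^{1+\eps})$ expected time, whatever the supplies and the spread of the points. We give a short, self-contained proof of a stronger statement, first obtained by Fox and Lu: a $(1+\eps)$-approximation can be found deterministically in $O(n\polylog n)$ time for every fixed $\eps>0$. Our main tool is a family of hat functions placed at the medians of the input coordinates. It replaces the machinery that earlier proofs use to handle unbounded spread.
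\end{abstract}

\section{Introduction}

Let $R,B\subset\reals^d$ be sets of red and blue points, where $d$ is fixed and $|R|+|B|=n$. A function $\lambda$ gives each red point a supply and each blue point a demand. These are nonnegative integers, and the two totals agree. A \emph{transportation map} $\tau:R\times B\to\nats$ ships $\tau(r,b)$ units from $r$ to $b$, so that exactly $\lambda(r)$ units leave each $r\in R$ and exactly $\lambda(b)$ units reach each $b\in B$. Its cost is $\mu(\tau)=\sum_{r,b}\tau(r,b)\norm{r-b}$, where $\norm{\cdot}$ is an $L_p$ norm, $1\le p\le\infty$. The \emph{transportation problem} asks for a cheapest map $\tau^*$. We write $U$ for the largest value of $\lambda$. The \emph{spread} of the input is its diameter divided by its smallest nonzero distance.

Orlin's minimum cost flow algorithm~\cite{Orlin} finds $\tau^*$ in $O(n^3\log n)$ time. The main theorem of Agarwal et al.~\cite{AFPVX} states that, for every constant $\eps>0$, a map of expected cost $O(\log^2(1/\eps))\,\mu(\tau^*)$ can be found in $O(n^{1+\eps})$ expected time, with no restriction on $U$ or on the spread. Their proof combines randomly shifted grids that avoid ``moats'' around the points, a three-tier recursion, an exchange argument on transportation maps, and dynamic range searching. They also obtain a $(1+\eps)$-approximation in $O(n^{3/2}\eps^{-d}\polylog n\polylog U)$ time, using an interior point method.

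Stronger bounds have since been proved. Khesin, Nikolov, and Paramonov~\cite{KNP} applied Sherman's preconditioning method~\cite{Sherman} to obtain a $(1+\eps)$-approximation whose running time is near-linear when the spread or $U$ is polynomially bounded. Agarwal, Raghvendra, Shirzadian, and Yao~\cite{ARSY} gave another such algorithm for bounded spread. Fox and Lu removed the restriction, first with randomization~\cite{FL20} and then deterministically, in $O(n\eps^{-d-2}\log^5 n\log\log n)$ time~\cite{FL23}. Both of their proofs rely on moats and on specially compressed quadtrees, and the second also simulates the random shifts using search-tree data structures. Fox~\cite{Fox} later gave a simpler scheme that computes flows in any undirected graph. It builds a hierarchy of graph minors and a Thorup--Zwick distance oracle for each minor. All of these algorithms decompose the input by \emph{distance scale}, and those that allow unbounded spread must then argue that only a few scales matter to each pair of points.

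\paragraph{Our results.}
We give a short proof that a $(1+\eps)$-approximate transportation map can be computed deterministically in $O(n\eps^{-d-1}\log^{3d+2}(n/\eps))$ time (Theorem~\ref{thm:main}). This implies the main theorem of~\cite{AFPVX}, and also their $(1+\eps)$-approximation (Corollary~\ref{cor:afpvx}). We do not treat their exact planar algorithm or their extensions to doubling metrics. Our logarithmic factor is larger than that of~\cite{FL23}; the contribution is the proof.

The idea is to decompose by \emph{rank} instead of by scale. We split each coordinate recursively at its median and expand the supplies in products of the resulting hat functions. The depth is logarithmic for every input, so the spread never enters the argument. The boxes that arise can be arbitrarily long and thin, but this does no harm. If the narrowest factor of a product has width $w$, then the product is $O(1/w)$-Lipschitz, and the corresponding term can be routed at cost $O(w)$. These two bounds cancel, which gives a sparse preconditioner in about a page (Section~\ref{sec:matrix}). To our knowledge this construction is new.

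Its ingredients are classical. The hat functions form a Faber--Schauder system, and their tensor products are familiar from sparse grids~\cite{BG}. On uniform grids, related expansions have been applied to transportation costs in~\cite{SJ,LP} and, as averages over random shifts, in~\cite{ASZ,FL23}. Median splits were used in~\cite{GKKS} to build networks that preserve $L_1$ distances.

The rest of the algorithm follows known lines, and we include the proofs. Passing to a spanner is due to Cabello et al.~\cite{CGKR}, and our spanner is a $\Theta$-graph~\cite{Clarkson,RS}. The iteration in Section~\ref{sec:flow} is Zuzic's multiplicative-weights form~\cite{Zuzic} of Sherman's method, with the usual analysis~\cite{AHK}. Rounding by cycle canceling is standard~\cite{KP}. We implement it without dynamic trees, by a recursion modeled on Eppstein's offline spanning tree algorithm~\cite{Eppstein}. Apart from sorting, the only tool that Theorem~\ref{thm:main} uses without proof is a static range tree.

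\section{A Near-Linear $(1+\eps)$-Approximation}

As in~\cite{AFPVX}, arithmetic operations and distance evaluations take constant time. Let $P=R\cup B$ and $L=1+\lfloor\log_2 n\rfloor$, and assume for now that $0<\eps\le 1/4$.

\subsection{Flow definitions and algorithm outline}

A \emph{supply vector} is a finitely supported real function on $\reals^d$. It is \emph{balanced} if its values sum to zero. Let $\delta_u$ be the indicator function of the point $u$. The input determines the balanced vector
\[
\sigma=\sum_{r\in R}\lambda(r)\,\delta_r-\sum_{b\in B}\lambda(b)\,\delta_b .
\]
A \emph{flow} $f$ assigns values $f(e)\ge0$ to finitely many arcs $e=(u,v)$, where $u\ne v$ are arbitrary points of $\reals^d$. Parallel arcs are allowed. We write $|e|=\norm{u-v}$ and
\[
\mu(f)=\sum_e f(e)\,|e|,\qquad \partial f=\sum_{e=(u,v)}f(e)\,(\delta_u-\delta_v),
\]
and say that $f$ \emph{routes} $\partial f$ at \emph{cost} $\mu(f)$. Flows can be added and scaled, where a negative factor reverses the arcs.

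The algorithm has four steps.
\begin{enumerate}
\item Build a sparse matrix $A$ such that $\norm{A\beta}_1$ estimates the cost of routing any balanced vector $\beta$ on $P$ within a polylogarithmic factor.
\item Build a sparse graph on $P$ that nearly preserves distances.
\item Guided by $A$, find a cheap flow in this graph that almost routes $\sigma$, and route the remainder directly.
\item Turn the flow into a transportation map of no greater cost.
\end{enumerate}

\subsection{Construction of the matrix}
\label{sec:matrix}

We begin on the real line.

\begin{lemma}
\label{lem:line}
Let $X\subset\reals$ have between $1$ and $n$ elements. In $O(nL)$ time we can assign to each $a\in X$ a function $h_a:\reals\to[0,1]$, a supply vector $z_a$ on at most three points with $\norm{z_a}_1\le2$, and a width $w_a\in(0,\infty]$, so that:
\begin{enumerate}[A.]
\item For each $x\in X$ we have $\delta_x=\sum_a h_a(x)\,z_a$. At most $L$ of the values $h_a(x)$ are nonzero, and they can be listed in $O(L)$ time.
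\item $|h_a(x)-h_a(y)|\le|x-y|/w_a$ for all $x,y\in\reals$.
\item If $w_a<\infty$, then $z_a$ is routed by a flow with at most two arcs and cost at most $2w_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty set $S\subseteq X$, let $\pi_S(x)$ be the vector-valued function of $x\in\reals$ that equals $\delta_s$ at each $s\in S$, is affine between consecutive elements of $S$, and is constant beyond the extreme elements. Thus $\pi_S(x)$ divides one unit between the neighbors of $x$ in $S$. Put $\pi_\emptyset=0$.

Store $X$ in a binary search tree with at most $L$ levels by splitting recursively at medians. Starting from $S=\emptyset$, insert the elements of $X$ into $S$, parents before children. Consider the moment just before $a$ is inserted. Let $a^-<a<a^+$ be its neighbors in $S$, with $\pm\infty$ in place of a missing neighbor, and let $S'=S\cup\{a\}$. Define
\[
h_a(x)=\text{the coefficient of $\delta_a$ in }\pi_{S'}(x),\qquad
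z_a=\delta_a-\pi_S(a),\qquad
w_a=\min\{a-a^-,\,a^+-a\}.
\]
Then
\begin{equation}
\label{eq:step}
\pi_{S'}(x)-\pi_S(x)=h_a(x)\,z_a\qquad\text{for all }x\in\reals,
\end{equation}
because the two sides agree on $S'$, are affine between consecutive elements of $S'$, and are constant beyond its extreme elements. Summing~\eqref{eq:step} over all insertions gives $\pi_X(x)=\sum_a h_a(x)z_a$, and $\pi_X(x)=\delta_x$ for $x\in X$. The hat function $h_a$ vanishes outside $(a^-,a^+)$, and the elements of $X$ in this interval are exactly those in the subtree of $a$. So $h_a(x)\neq0$ only if $a$ is on the path from the root to $x$. This proves~A.

Let $s=a-a^-$ and $t=a^+-a$. The slopes of $h_a$ are $0$, $1/s$, and $-1/t$, which proves~B. If $s$ and $t$ are both finite, we route $z_a$ by sending $t/(s+t)$ from $a$ to $a^-$ and $s/(s+t)$ from $a$ to $a^+$. This costs $2st/(s+t)\le2w_a$. If only one is finite, we send one unit to that neighbor at cost $w_a$. This proves~C.
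\end{proof}

We pass to $d$ dimensions by taking products. Set $\alpha=2d\,(2L)^d$.

\begin{lemma}
\label{lem:matrix}
In $O(nL^{d+1})$ time we can build a matrix $A$, with columns indexed by $P$ and at most $L^d$ nonzero entries per column, so that:
\begin{enumerate}[A.]
\item $\norm{A(\delta_u-\delta_v)}_1\le\alpha\norm{u-v}$ for all $u,v\in P$.
\item Every balanced vector $\beta$ on $P$ is routed by a flow with $O(nL^d)$ arcs and cost at most $\norm{A\beta}_1$. This flow can be computed in $O(nL^d)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\le d$, apply Lemma~\ref{lem:line} to the set $X_i$ of $i$th coordinates of $P$. A subscript $a_i$ will refer to the $i$th of these constructions. For $a\in X_1\times\dots\times X_d$ and $u\in\reals^d$, define
\[
h_a(u)=\prod_{i}h_{a_i}(u_i),\qquad z_a(u)=\prod_i z_{a_i}(u_i),\qquad w_a=\min_i w_{a_i}.
\]
The matrix has a row for each $a$ with $w_a<\infty$, and its entries are
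\[
A(a,u)=2^d\,w_a\,h_a(u).
\]
By Lemma~\ref{lem:line}A, each column has at most $L^d$ nonzero entries. We list these entries, sort them by row, and ignore the zero rows.

All the factors of $h_a$ lie in $[0,1]$, so Lemma~\ref{lem:line}B gives
\[
|h_a(u)-h_a(v)|\le\sum_i\frac{|u_i-v_i|}{w_{a_i}}\le\frac{d\,\norm{u-v}}{w_a}.
\]
Hence $A(\delta_u-\delta_v)$ has at most $2L^d$ nonzero entries, each of absolute value at most $2^d d\norm{u-v}$. This proves~A.

Multiplying the $d$ identities of Lemma~\ref{lem:line}A gives $\delta_u=\sum_a h_a(u)z_a$ for $u\in P$. Therefore
\[
\beta=\sum_a c_a z_a,\qquad\text{where } c_a=\sum_{u\in P}h_a(u)\,\beta(u).
\]
If $w_a=\infty$, then $h_a$ is constant, so $c_a=0$ because $\beta$ is balanced. Otherwise choose $i$ with $w_{a_i}=w_a$. The vector $z_a$ is a linear combination of at most $3^{d-1}$ copies of $z_{a_i}$, placed on lines parallel to the $i$th axis, and the absolute values of the coefficients sum to $\prod_{j\ne i}\norm{z_{a_j}}_1\le2^{d-1}$. By Lemma~\ref{lem:line}C, $z_a$ is routed by a flow $f_a$ with $O(1)$ arcs and cost at most $2^dw_a$. The flow $\sum_a c_af_a$ has at most $nL^d$ nonzero terms, routes $\beta$, and costs at most $\sum_{a:\,w_a<\infty}2^dw_a|c_a|=\norm{A\beta}_1$. This proves~B.
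\end{proof}

\subsection{Construction of the graph}

A range tree on $n$ weighted points in $\reals^d$ can be built in $O(nL^d)$ time, and it finds a lightest point in any product of $d$ intervals in $O(L^d)$ time; see~\cite{AE}.

\begin{lemma}
\label{lem:spanner}
In $O(n\eps^{1-d}L^d)$ time we can build a set $E$ of $O(n\eps^{1-d})$ arcs on $P$, closed under reversal, in which any $u,v\in P$ are joined by a path of length at most $(1+4\eps)\norm{u-v}$.
\end{lemma}

\begin{proof}
Triangulate the facets of $[-1,1]^d$ into $O(\eps^{1-d})$ simplices of diameter at most $\eps$. For each $u\in P$ and each simplex $\Delta$, consider the points of $P$ of the form $u+sx$ with $s>0$ and $x\in\Delta$. If there are any, join $u$ in both directions to one with the smallest $s$. In the basis formed by the vertices of $\Delta$, these are the points in an orthant with its apex $u$ removed, and $s$ is the sum of their coordinates minus a constant. So one range tree per simplex finds each neighbor with $d$ queries.

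Now let $v=u+ty$ with $t>0$ and $y\in\Delta$, and let $u'=u+sx$ be the neighbor chosen for $u$ and $\Delta$. Since $s\le t$, $\norm{x-y}\le\eps$, and $\norm{x}\ge1$,
\[
\norm{v-u'}\le(t-s)\norm{y}+s\eps\le t\norm{y}-s\norm{x}+2s\eps\le\norm{v-u}-(1-2\eps)\norm{u'-u}.
\]
By induction on the distance between the endpoints, there is a path from $u$ to $v$ through $u'$ of length at most $\norm{u-v}/(1-2\eps)\le(1+4\eps)\norm{u-v}$.
\end{proof}

\subsection{Computing a flow}
\label{sec:flow}

Assume that $\sigma\ne0$, so that $|E|\ge2$. The following procedure takes a guess $g>0$ for the optimal cost. Set $\eta=\eps/\alpha^2$ and $T=\lceil\alpha^2\eps^{-2}\ln|E|\rceil$, and give each arc of $E$ weight $1$. In round $t=1,\dots,T$:
\begin{enumerate}
\item Let $x_t$ be the vector of weights, normalized to have sum $1$. Let $f_t(e)=g\,x_t(e)/|e|$. This is a flow on $E$ of cost $g$.
\item Let $\rho_t=A(\sigma-\partial f_t)$. If $\norm{\rho_t}_1\le2\eps g$, route $\sigma-\partial f_t$ by Lemma~\ref{lem:matrix}B, add $f_t$, and return the sum.
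\item Let $y_t=A^{\top}\sgn(\rho_t)$, with signs taken entrywise. For each arc $e=(u,v)$, put $\gamma_t(e)=(y_t(u)-y_t(v))/|e|$ and multiply the weight of $e$ by $1+\eta\gamma_t(e)$.
\end{enumerate}
Lemma~\ref{lem:matrix}A gives $|\gamma_t(e)|\le\alpha$, so $|\eta\gamma_t(e)|\le1/2$ and the weights stay positive. Each round takes $O(|E|+nL^d)$ time. We say that $g$ \emph{succeeds} if the procedure returns a flow. By construction, that flow routes $\sigma$ at cost at most $(1+2\eps)g$.

\begin{lemma}
\label{lem:mw}
Every guess $g\ge(1+4\eps)\,\mu(\tau^*)$ succeeds.
\end{lemma}

\begin{proof}
Suppose that $g$ does not succeed. Sending $\tau^*$ along the paths of Lemma~\ref{lem:spanner} gives a flow $f^*$ on $E$ that routes $\sigma$ at cost at most $g$. By adding equal amounts on an arc and its reverse, we make the cost exactly $g$. Then $x^*(e)=f^*(e)|e|/g$ is a probability vector, and in every round
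\begin{equation}
\label{eq:gap}
\ip{\gamma_t}{x^*-x_t}=\frac{\ip{y_t}{\partial f^*-\partial f_t}}{g}=\frac{\norm{\rho_t}_1}{g}>2\eps .
\end{equation}

Round $t$ multiplies the total weight by $1+\eta\ip{\gamma_t}{x_t}\le\exp(\eta\ip{\gamma_t}{x_t})$. Since $1+\xi\ge\exp(\xi-\xi^2)$ for $|\xi|\le1/2$, it multiplies the weight of an arc $e$ by at least $\exp(\eta\gamma_t(e)-\eta^2\alpha^2)$. The final weight of $e$ is at most the final total weight, so taking logarithms gives
\[
\sum_{t=1}^T\bigl(\gamma_t(e)-\ip{\gamma_t}{x_t}\bigr)\le\frac{\ln|E|}{\eta}+\eta\alpha^2T\le2\eps T .
\]
Averaging over $e$ with respect to $x^*$ contradicts~\eqref{eq:gap}.
\end{proof}

\subsection{Recovering a transportation map}

The flow found above is fractional and may visit points outside $P$. We first cancel its cycles and then read off an integral map from the remaining forest. Cycles, forests, and degrees below ignore the directions of arcs. A \emph{circulation} assigns real values to the arcs so that inflow equals outflow at each vertex.

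\begin{lemma}
\label{lem:cancel}
Suppose each of the $m$ arcs of a directed multigraph has a real cost $c(e)$ and a compact interval $I(e)\ni0$. In $O(m\log m)$ time we can find a circulation $\phi$ with $\phi(e)\in I(e)$ for all $e$ and $\sum_e c(e)\phi(e)\le0$, such that every cycle contains a \emph{tight} arc, meaning one where $\phi(e)$ is an endpoint of $I(e)$.
\end{lemma}

\begin{proof}
Discard the arcs that are already tight at value $0$. Let $k$ be the number of remaining arcs outside a spanning forest. If $k\le1$, push flow around the only cycle, if there is one, in a direction of nonpositive cost until an arc becomes tight.

Otherwise we shrink the graph in linear time. Repeatedly delete vertices of degree at most one, since every circulation vanishes on their arcs. Then repeatedly merge two distinct arcs that meet at a vertex of degree two: orient them consistently, add their costs, and intersect their intervals. (Reversing an arc negates its cost and its interval.) A circulation takes the same value on the two arcs, and if the merged arc is tight then so is one of them. It therefore suffices to solve the smaller instance. The value of $k$ is unchanged, and each component is now a single loop or has minimum degree at least three. Hence at most $3k$ arcs remain.

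Set aside $\lfloor k/2\rfloor$ of the arcs outside a spanning forest, and recursively compute $\phi_1$ on the rest. Restore those arcs, with $\phi_1=0$ on them, and recursively compute $\phi_2$ for the intervals $I(e)-\phi_1(e)$. Then $\phi_1+\phi_2$ has the required properties.

The first call has parameter at most $\lceil k/2\rceil$. The second has parameter at most $\lfloor k/2\rfloor$, because the arcs it keeps consist of a forest and the restored arcs. So the recursion has depth $O(\log m)$, and the inputs at each depth have total size $O(m)$.
\end{proof}

\begin{lemma}
\label{lem:recover}
Given a flow $f$ with $m$ arcs that routes $\sigma$, we can find a transportation map $\tau$ with $\mu(\tau)\le\mu(f)$ in $O((m+n)\log(m+n))$ time.
\end{lemma}

\begin{proof}
Sort $P$ and the endpoints of the arcs to identify equal points. Apply Lemma~\ref{lem:cancel} with $c(e)=|e|$ and $I(e)=[-f(e),\,(\mu(f)+1)/|e|]$. The flow $f'=f+\phi$ routes $\sigma$ at cost at most $\mu(f)$, so no $\phi(e)$ can be the right endpoint of its interval. Thus every cycle has an arc with $f'(e)=0$, and the support of $f'$ is a forest. Root each of its trees, including isolated points. Then $\sigma$ sums to zero on each tree. If $\sigma_v$ denotes the sum of $\sigma$ over the subtree of $v$, the arc between $v$ and its parent carries exactly $|\sigma_v|$.

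We visit the vertices in postorder, keeping linked lists of red points with unshipped supply and of blue points with unmet demand. At $v$, we concatenate the lists of the children and add the input points located at $v$. While both lists are nonempty, we ship as much as possible from the first red point to the first blue point, and remove a point that is exhausted. This takes linear time overall, and all amounts are integers.

The amount left over at $v$ is $|\sigma_v|$. Nothing is left at a root, so we obtain a transportation map $\tau$. Moreover, if every unit of $\tau$ follows the tree path between its endpoints, then each arc $e$ is used by exactly $f'(e)$ units. By the triangle inequality, $\mu(\tau)\le\mu(f')\le\mu(f)$.
\end{proof}

\subsection{Cost and running time analysis}

If $\sigma=0$, we apply Lemma~\ref{lem:recover} to the empty flow. Otherwise it remains to choose the guess. We have
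\[
0<\mu(\tau^*)\le\norm{A\sigma}_1\le\alpha\,\mu(\tau^*).
\]
The middle inequality follows from Lemmas~\ref{lem:matrix}B and~\ref{lem:recover}. The last follows from Lemma~\ref{lem:matrix}A, since $\sigma=\sum_{r,b}\tau^*(r,b)(\delta_r-\delta_b)$.

Let $g_j=(1+\eps)^j\norm{A\sigma}_1/\alpha$ for $0\le j\le J=\lceil\log_{1+\eps}(2\alpha)\rceil$. Then $g_0\le\mu(\tau^*)$, while $g_J\ge2\mu(\tau^*)$ succeeds by Lemma~\ref{lem:mw}. Bisection finds an index $j$ such that $g_j$ succeeds and either $j=0$ or $g_{j-1}$ fails; this does not require success to be monotone in $j$. In both cases $g_j\le(1+\eps)(1+4\eps)\mu(\tau^*)$. We pass the flow returned for $g_j$ to Lemma~\ref{lem:recover} and obtain a map $\tau$ with
\[
\mu(\tau)\le(1+2\eps)(1+\eps)(1+4\eps)\,\mu(\tau^*)\le(1+11\eps)\,\mu(\tau^*).
\]

The search tries $O(\log(n/\eps))$ guesses. Each runs for at most $T=O(\eps^{-2}L^{2d+1})$ rounds, and a round takes $O(n\eps^{1-d}L^d)$ time. The product of these bounds also covers the time to build $A$ and $E$ and to recover $\tau$. Replacing $\eps$ by $\eps/11$ proves the following.

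\begin{theorem}
\label{thm:main}
Fix $d$, and let $0<\eps\le1$. For any transportation instance with $n$ points in $\reals^d$ under an $L_p$ metric, with arbitrary supplies and spread, a transportation map of cost at most $(1+\eps)\mu(\tau^*)$ can be computed deterministically in $O(n\eps^{-d-1}\log^{3d+2}(n/\eps))$ time.
\end{theorem}

Both approximation results of~\cite{AFPVX} follow, the first without randomization and the second without dependence on $U$.

\begin{corollary}
\label{cor:afpvx}
In the setting of Theorem~\ref{thm:main}, one can deterministically compute:
\begin{enumerate}[A.]
\item for any constant $\eps>0$, a map of cost at most $2\mu(\tau^*)$, and hence $O(\log^2(1/\eps))\,\mu(\tau^*)$, in $O(n^{1+\eps})$ time;
\item for any $0<\eps\le1$, a map of cost at most $(1+\eps)\mu(\tau^*)$ in $O(n^{3/2}\eps^{-d}\polylog n)$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
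For A, apply Theorem~\ref{thm:main} with accuracy parameter $1$, and note that $n\log^{3d+2}n=O(n^{1+\eps})$. The theorem also gives B whenever $\eps\ge n^{-1/2}$. For smaller $\eps$, we build the graph of Lemma~\ref{lem:spanner} with parameter $\eps/4$, compute a minimum cost flow in it, and apply Lemma~\ref{lem:recover}. Orlin's algorithm~\cite{Orlin} computes an uncapacitated minimum cost flow in $O((|E|+n\log n)\,n\log n)$ time, which here is $O(n^2\eps^{1-d}\log^2n)=O(n^{3/2}\eps^{-d}\log^2n)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AE}
P.~K. Agarwal and J.~Erickson.
Geometric range searching and its relatives.
In \emph{Advances in Discrete and Computational Geometry}, AMS, 1999.

\bibitem{AFPVX}
P.~K. Agarwal, K.~Fox, D.~Panigrahi, K.~R. Varadarajan, and A.~Xiao.
Faster algorithms for the geometric transportation problem.
In \emph{Proc. SoCG}, 2017. Full version: arXiv:1903.08263.

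\bibitem{ARSY}
P.~K. Agarwal, S.~Raghvendra, P.~Shirzadian, and K.~Yao.
Fast and accurate approximations of the optimal transport in semi-discrete and discrete settings.
In \emph{Proc. SODA}, 2024. arXiv:2311.02172.

\bibitem{ASZ}
A.~Andoni, C.~Stein, and P.~Zhong.
Parallel approximate undirected shortest paths via low hop emulators.
In \emph{Proc. STOC}, 2020.

\bibitem{AHK}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8, 2012.

\bibitem{BG}
H.-J. Bungartz and M.~Griebel.
Sparse grids.
\emph{Acta Numerica}, 13, 2004.

\bibitem{CGKR}
S.~Cabello, P.~Giannopoulos, C.~Knauer, and G.~Rote.
Matching point sets with respect to the earth mover's distance.
\emph{Comput. Geom.}, 39, 2008.

\bibitem{Clarkson}
K.~L. Clarkson.
Approximation algorithms for shortest path motion planning.
In \emph{Proc. STOC}, 1987.

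\bibitem{Eppstein}
D.~Eppstein.
Offline algorithms for dynamic minimum spanning tree problems.
\emph{J. Algorithms}, 17, 1994.

\bibitem{Fox}
E.~Fox.
A simple deterministic near-linear time approximation scheme for transshipment with arbitrary positive edge costs.
In \emph{Proc. ESA}, 2024. arXiv:2307.07440.

\bibitem{FL23}
E.~Fox and J.~Lu.
A deterministic near-linear time approximation scheme for geometric transportation.
In \emph{Proc. FOCS}, 2023. arXiv:2211.03891.

\bibitem{FL20}
K.~Fox and J.~Lu.
A near-linear time approximation scheme for geometric transportation with arbitrary supplies and spread.
In \emph{Proc. SoCG}, 2020. arXiv:1907.04426.

\bibitem{GKKS}
J.~Gudmundsson, O.~Klein, C.~Knauer, and M.~Smid.
Small Manhattan networks and algorithmic applications for the earth mover's distance.
In \emph{Proc. EuroCG}, 2007.

\bibitem{KP}
D.~Kang and J.~Payor.
Flow rounding.
arXiv:1507.08139, 2015.

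\bibitem{KNP}
A.~B. Khesin, A.~Nikolov, and D.~Paramonov.
Preconditioning for the geometric transportation problem.
In \emph{Proc. SoCG}, 2019. arXiv:1902.08384.

\bibitem{LP}
G.~Lancien and E.~Perneck\'a.
Approximation properties and Schauder decompositions in Lipschitz-free spaces.
\emph{J. Funct. Anal.}, 264, 2013.

\bibitem{Orlin}
J.~B. Orlin.
A faster strongly polynomial minimum cost flow algorithm.
\emph{Oper. Res.}, 41, 1993.

\bibitem{RS}
J.~Ruppert and R.~Seidel.
Approximating the $d$-dimensional complete Euclidean graph.
In \emph{Proc. CCCG}, 1991.

\bibitem{Sherman}
J.~Sherman.
Generalized preconditioning and undirected minimum-cost flow.
In \emph{Proc. SODA}, 2017.

\bibitem{SJ}
S.~Shirdhonkar and D.~W. Jacobs.
Approximate earth mover's distance in linear time.
In \emph{Proc. CVPR}, 2008.

\bibitem{Zuzic}
G.~Zuzic.
A simple boosting framework for transshipment.
In \emph{Proc. ESA}, 2023. arXiv:2110.11723.

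\end{thebibliography}
}

\end{document}
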